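\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{lem}{Lemma}
\newtheorem{pro}[lem]{Proposition}
\newtheorem{theo}[lem]{Theorem}
\theoremstyle{remark}
\newtheorem{note}{Note}

\newcommand{\Prob}{\mathbb{P}}
\newcommand{\se}{\mathsf{e}}
\newcommand{\dd}{\xrightarrow[n]{(d)}}

\title{A short proof that uniform stack-triangulations\\ converge to the continuum random tree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Albenque and Marckert proved that a uniform stack-triangulation with $2n$ faces, with distances divided by $\sqrt{6n}/11$, converges to the continuum random tree. We give a short proof of this theorem and of its stronger parametrized form. If $a\le b\le c$ are the distances from the root to the corners of a triangle, then $6a+3b+2c$ grows on average by exactly $2$ when the triangle is replaced by one of its three subtriangles. Azuma's inequality and a symmetry of the coding tree then control all distances at once, with an error of order at most $n^{1/4}\sqrt{\log n}$.

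We also recover the local limit of these maps.
\end{abstract}

\section{Introduction}

Draw a rooted triangle, put a vertex inside it, and join this vertex to the three corners. Repeat the operation in any bounded face. The rooted planar maps that can be produced by $n$ such insertions are the \emph{stack-triangulations} with $2n+2$ faces. We write $\triangle_{2n+2}$ for this set and $M_n$ for a uniform element of it.

The main theorem of Albenque and Marckert \cite{AM} says that $M_n$, with distances divided by $\sqrt{6n}/11$, converges to Aldous's continuum random tree (CRT). The insertions are recorded by a tree, which converges to the CRT by a theorem of Aldous. The difficulty is to show that distances in the map are uniformly close to $2/11$ times distances in the tree. We do this with two observations.
\begin{itemize}
\item[-] A suitable average of the distances from the root to the corners of a triangle has constant drift $2/11$ along a random branch. This is checked on a table with three rows.
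\item[-] All the words of a given length are equally likely to be nodes of the tree. A deviation bound for one random word therefore gives a bound for the whole tree, at the cost of a factor $n$.
\end{itemize}

\subsection{Contents}

Section \ref{sec:stack} describes the coding by trees and proves the two observations (Lemmas \ref{lem:drift} and \ref{lem:sym}). Section \ref{sec:top} recalls the topologies and Aldous's theorem. Section \ref{sec:asym} contains the results:
\begin{itemize}
\item[-] an explicit comparison between the metric of the map and that of the tree (Proposition \ref{pro:comp});
\item[-] the Gromov--Hausdorff convergence and its parametrized form (Theorems \ref{th:GH} and \ref{th:par}), which are Theorems 14 and 15 of \cite{AM};
\item[-] the local convergence (Theorem \ref{th:loc}), which is Theorem 12 of \cite{AM} and is not needed for the rest.
\end{itemize}
No result of \cite{AM} is used. The outside inputs for Theorems \ref{th:GH} and \ref{th:par} are Aldous's theorem and Azuma's inequality. The non-uniform growth model and the quadrangulations studied in \cite{AM} are not considered here.

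\subsection{Literature about stack-triangulations}

The proof in \cite{AM} expresses distances through a decomposition of words into blocks containing all three letters, and obtains $2/11$ from the renewal theorem. It then establishes tightness and compares the ancestral lines of two nodes with independent random words. This last step uses a decomposition into three forests and a local limit theorem.

Bodini, Darrasse and Soria \cite{BDS} computed the mean distance to the root, asymptotically $\sqrt{3\pi n}/11$, by singularity analysis. Kolossv\'ary, Komj\'athy and V\'ag\'o \cite{KKV} studied distances in the growth model through coupon-collector blocks.

The coding by trees, the three types of triangles in Lemma \ref{lem:drift}, and the reduction to a common ancestor in Lemma \ref{lem:dist} come from \cite{AM,BDS}. Symmetry between the letters is used in \cite[Section 5]{AM} for the growth model, but not for the uniform one.

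\subsection{Literature about convergence to the continuum random tree}

A more economical scheme has since been developed for other tree-like graphs. It was used by Curien, Haas and Kortchemski \cite{CHK} for dissections, by Panagiotou, Stufler and Weller \cite{PSW} for subcritical graph classes, and by Drmota, Jin and Stufler \cite{DJS} for $k$-trees, the closest model to ours. See also \cite{CS} for chordal graphs. One describes the distance along the spine of a size-biased tree by a Markov chain or a renewal sequence, proves a large deviation bound for it, and returns to the conditioned tree by estimating the probability of the conditioning event. Adapting this scheme to stack-triangulations is the shortest earlier route that we know of.

We keep from these works the plan of a deviation bound followed by a union bound. Lemma \ref{lem:drift} replaces the renewal or Markov chain analysis. Lemma \ref{lem:sym} replaces both the size-biased tree and the estimate of the conditioning event. The underlying devices are classical: correcting an additive functional into a martingale goes back to Gordin \cite{Gor}, and permuting the children in a random tree is a familiar tool for maps, see for instance \cite{AA}. We have not found in the literature the weighted average of Lemma \ref{lem:drift}, or the resulting proof.

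\section{Stack-triangulations}\label{sec:stack}

\subsection{The coding by trees}

Let $W$ be the set of finite words on $\{1,2,3\}$, including the empty word $\varnothing$. Write $|u|$ for the length of $u$ and $u\wedge v$ for the longest common prefix of $u$ and $v$, and set
\[
d_W(u,v)=|u|+|v|-2|u\wedge v|.
\]
A \emph{tree} is a non-empty subset $t$ of $W$ that is closed under taking prefixes. Its elements are its \emph{nodes}, and its graph distance is $d_W$. Its \emph{leaves} are the words $ui\notin t$ with $u\in t$ and $i\in\{1,2,3\}$. Thus $t$ is the set of internal nodes of a ternary tree, and a tree with $n$ nodes has $2n+1$ leaves.

We attach a triangle $F_u$ and a point $x_u$ to every word $u$. Let $F_\varnothing=(E_0,E_1,E_2)$ be a fixed triangle of the plane, rooted at the edge $(E_0,E_1)$. If $F_u=(A,B,C)$, let $x_u$ be its barycenter and put
\[
F_{u1}=(x_u,B,C),\qquad F_{u2}=(A,x_u,C),\qquad F_{u3}=(A,B,x_u).
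\]
For a tree $t$, the map $m(t)$ consists of the boundary of $F_\varnothing$ and, for each $u\in t$, of the vertex $x_u$ joined to the three corners of $F_u$.

For finite $t$, the bounded faces of $m(t)$ are the $F_u$ with $u$ a leaf, and inserting a vertex in $F_u$ amounts to adding $u$ to $t$. Hence $t\mapsto m(t)$ sends the trees with $n\ge1$ nodes onto $\triangle_{2n+2}$. It is also injective. Indeed, $x_\varnothing$ is the only internal vertex adjacent to all of $E_0,E_1,E_2$. So the rooted map determines $F_1,F_2,F_3$, with their ordered corners and their contents, and one concludes by induction.

\subsection{Combinatorial facts about distances}

When a vertex is inserted, its neighbors are pairwise adjacent, so it creates no shortcut. The graph distance between two vertices is therefore the same in every $m(t)$ containing them. We denote it by $d$, and put
\[
D(u)=d(E_0,x_u),\qquad \gamma=\frac2{11}.
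\]
Let $a\le b\le c$ be the distances from $E_0$ to the corners of $F_u$. These corners are pairwise adjacent, so $c\le a+1$. They are the only neighbors of $x_u$ when it is inserted, so $D(u)=a+1$. Define
\[
L(u)=\frac{6a+3b+2c}{11}.
\]

\begin{lem}\label{lem:drift}
For every word $u$, the three numbers $L(ui)-L(u)$, $i\in\{1,2,3\}$, lie in $[0,6/11]$ and have average $\gamma$.
\end{lem}

\begin{proof}
Each subtriangle is obtained by replacing one of the three distances by $a+1$. There are three cases.
\[
\begin{array}{l|l|c}
\text{distances for }F_u&\text{sorted distances for the three subtriangles}&\text{increments of }11L\\ \hline
(a,a,a)&(a,a,a+1)\text{ three times}&2,\ 2,\ 2\\
(a,a,a+1)&(a,a+1,a+1)\text{ twice},\ (a,a,a+1)\text{ once}&3,\ 3,\ 0\\
(a,a+1,a+1)&(a+1,a+1,a+1)\text{ once},\ (a,a+1,a+1)\text{ twice}&6,\ 0,\ 0
\end{array}
\]
In each row the increments add up to $6$.
\end{proof}

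\begin{note}
The weights $6,3,2$ are proportional to $1,\frac12,\frac13$. If exactly $r$ corners are at distance $a$, then passing to a uniform subtriangle raises the $r$th smallest distance with probability $r/3$, and changes nothing else. The weight $1/r$ cancels the dependence on $r$.
\end{note}

The distances for $F_\varnothing$ are $(0,1,1)$, so $L(\varnothing)=5/11$. Set
\[
Z(u)=L(u)-\gamma|u|-\frac5{11},
\]
so that $Z(\varnothing)=0$. Since $D(u)=a+1$ and $a\le L(u)\le a+5/11$, we have
\begin{equation}\label{eq:root}
1\le D(u)-\gamma|u|-Z(u)\le\frac{16}{11}.
\end{equation}
The function $Z$ also governs the distance between any two internal vertices.

\begin{lem}\label{lem:dist}
For all words $u$ and $v$, with $w=u\wedge v$,
\[
\bigl|d(x_u,x_v)-\gamma\, d_W(u,v)\bigr|\le |Z(u)|+|Z(v)|+2|Z(w)|+5.
\]
\end{lem}

\begin{proof}
Work in any $m(t)$ with $u,v\in t$. Let $K$ consist of $x_w$ and the corners of $F_w$. These four vertices are pairwise adjacent. The six edges between them cut the plane into four open regions: the exterior of $F_w$ and the interiors of $F_{w1},F_{w2},F_{w3}$. Each of $E_0,x_u,x_v$ lies in $K$ or in one of these regions, and no region contains two of them. So if $y,z$ are two of these three points, a geodesic from $y$ to $z$ meets $K$. It then passes within distance $1$ of $x_w$, which gives
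\[
d(y,x_w)+d(x_w,z)-2\le d(y,z)\le d(y,x_w)+d(x_w,z).
\]
Applying this to the pairs $(x_u,x_v)$, $(E_0,x_u)$ and $(E_0,x_v)$, we get
\[
-2\le d(x_u,x_v)-\bigl(D(u)+D(v)-2D(w)\bigr)\le4 .
\]
By \eqref{eq:root}, the quantity $D(u)+D(v)-2D(w)$ differs from $\gamma d_W(u,v)+Z(u)+Z(v)-2Z(w)$ by at most $10/11$.
\end{proof}

\subsection{The induced distribution on trees}

From now on $T_n$ is a uniform tree with $n$ nodes, and $M_n=m(T_n)$.

\begin{lem}\label{lem:sym}
The probability $\Prob(u\in T_n)$ depends on the word $u$ only through $|u|$.
\end{lem}

\begin{proof}
Let $|u|=|v|$. Choose permutations $\sigma_1,\sigma_2,\dots$ of $\{1,2,3\}$ such that, for $j\le|u|$, $\sigma_j$ sends the $j$th letter of $u$ to the $j$th letter of $v$. The bijection $i_1\cdots i_k\mapsto\sigma_1(i_1)\cdots\sigma_k(i_k)$ of $W$ preserves the prefix order, so it permutes the trees with $n$ nodes. It sends $u$ to $v$.
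\end{proof}

\section{Topologies}\label{sec:top}

\subsection{Gromov--Hausdorff topology}

We refer to \cite[Section 3]{LGM} for the following standard facts. A \emph{correspondence} between rooted compact metric spaces $(X,d_X)$ and $(Y,d_Y)$ is a subset of $X\times Y$ that projects onto both factors and contains the pair of roots. Its \emph{distortion} is the supremum of $|d_X(x,x')-d_Y(y,y')|$ over its elements $(x,y)$ and $(x',y')$. The Gromov--Hausdorff distance $d_{GH}(X,Y)$ is half the infimum of the distortions.

Let $f\in C[0,1]$ be non-negative, with $f(0)=f(1)=0$. For $s\le s'$ put
\[
d_f(s,s')=d_f(s',s)=f(s)+f(s')-2\min_{[s,s']}f .
\]
This is a pseudo-metric on $[0,1]$. The quotient metric space, rooted at the class of $0$, is a compact real tree $\mathcal T_f$. Both $d_f$ and $\mathcal T_f$ depend continuously on $f$, since
\begin{equation}\label{eq:cont}
\|d_f-d_g\|_\infty\le4\|f-g\|_\infty
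\qquad\text{and hence}\qquad
d_{GH}(\mathcal T_f,\mathcal T_g)\le2\|f-g\|_\infty .
\end{equation}
The CRT is $\mathcal T_{2\se}$, where $\se$ is the normalized Brownian excursion.

\subsection{Topology of local convergence}

For a rooted map $m$, let $B_r(m)$ be the rooted map formed by the vertices within distance $r$ of the root vertex and the edges between them. Random locally finite maps converge in distribution for the local topology when, for every integer $r\ge1$, their balls $B_r$ converge in distribution as discrete random variables.

\subsection{Galton--Watson trees conditioned on their size}

We use Aldous's theorem \cite{Ald} in its version for the height process, see \cite{MM} or \cite{Duq}.

\begin{pro}\label{pro:aldous}
Let $\mu$ be an offspring distribution with finite support, mean $1$, variance $\sigma^2>0$, and $\mu(1)>0$. Consider a Galton--Watson tree with offspring distribution $\mu$, conditioned to have $n$ vertices. Let $H_n(0),\dots,H_n(n-1)$ be the depths of its vertices in lexicographical order. Put $H_n(n)=0$ and interpolate linearly. Then
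\[
\Bigl(\frac{\sigma}{\sqrt n}H_n(ns)\Bigr)_{s\in[0,1]}\dd2\se\qquad\text{in }C[0,1].
\]
\end{pro}

To apply this, grow a random tree from $\varnothing$ by keeping each of the three children of each node independently with probability $1/3$. Every tree with $n$ nodes then has probability $(1/3)^{n-1}(2/3)^{2n+1}$. So $T_n$, seen as a plane tree, is a conditioned Galton--Watson tree with offspring distribution $\mathrm{Binomial}(3,1/3)$, for which $\sigma^2=2/3$.

Let $u_0=\varnothing,u_1,\dots,u_{n-1}$ be the nodes of $T_n$ in lexicographical order, and let $u_n=\varnothing$. With $H_n(k)=|u_k|$, Proposition \ref{pro:aldous} reads
\begin{equation}\label{eq:height}
h_n:=\Bigl(\frac{H_n(ns)}{\sqrt{3n/2}}\Bigr)_{s\in[0,1]}\dd2\se\qquad\text{in }C[0,1].
\end{equation}

\section{Asymptotic behavior of uniform stack-triangulations}\label{sec:asym}

\subsection{Convergence for the Gromov--Hausdorff topology}

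We first compare the two metrics. Let
\[
R_n=\max_{u,v\in T_n}\bigl|d(x_u,x_v)-\gamma\,d_W(u,v)\bigr|,
\qquad H_n^*=\max_{u\in T_n}|u| .
\]

\begin{pro}\label{pro:comp}
For every $n\ge2$, with probability at least $1-2/n$,
\[
R_n\le4\sqrt{H_n^*\log n}+5 .
\]
In particular, the sequence $R_n/(n^{1/4}\sqrt{\log n})$ is tight.
\end{pro}

\begin{proof}
Let $X_1,X_2,\dots$ be independent uniform letters. By Lemma \ref{lem:drift}, the process $S_k=Z(X_1\cdots X_k)$ is a martingale started at $0$. Its increments lie in $[-2/11,4/11]$, so they are at most $1/2$ in absolute value. For such a martingale, Azuma's inequality \cite{Az} states that
\[
\Prob(|S_k|\ge x)\le2\exp(-2x^2/k)\qquad(k\ge1,\ x>0).
\]
Call a word $u$ \emph{bad} if $|Z(u)|>\sqrt{|u|\log n}$. The empty word is not bad, and for $k\ge1$ at most a fraction $2/n^2$ of the $3^k$ words of length $k$ are bad. By Lemma \ref{lem:sym}, all words of length $k$ belong to $T_n$ with the same probability $p_k$. Therefore
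\[
\Prob(T_n\text{ contains a bad word})\le\sum_{k\ge0}\frac2{n^2}\,3^kp_k=\frac2{n^2}\,\mathbb E(\#T_n)=\frac2n .
\]
If $T_n$ contains no bad word, Lemma \ref{lem:dist} gives the stated bound. Finally, $H_n^*/\sqrt n$ is tight by \eqref{eq:height}.
\end{proof}

Put $c_n=\gamma\sqrt{3n/2}=\sqrt{6n}/11$, and let $V(M_n)$ be the vertex set of $M_n$, rooted at $E_0$.

\begin{theo}\label{th:GH}
For the Gromov--Hausdorff topology,
\[
\Bigl(V(M_n),\frac{d}{c_n}\Bigr)\dd(\mathcal T_{2\se},d_{2\se}).
\]
\end{theo}

For the parametrized form, set $\delta_n(i,j)=d(x_{u_i},x_{u_j})$ for $i,j\in\{0,\dots,n\}$. Extend $\delta_n$ continuously to $[0,n]^2$ so that, on each unit square, its values are convex combinations of the four corner values. For example, cut each square along a diagonal and interpolate affinely on both halves.

\begin{theo}\label{th:par}
In $C([0,1]^2)$ with the uniform topology,
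\[
\Bigl(\frac{\delta_n(ns,ns')}{c_n}\Bigr)_{(s,s')\in[0,1]^2}\dd\bigl(d_{2\se}(s,s')\bigr)_{(s,s')\in[0,1]^2}.
\]
\end{theo}

\begin{proof}[Proof of Theorems \ref{th:GH} and \ref{th:par}]
It remains to pass from the tree to its height process, which is routine. Let $i\le j<n$ and $w=u_i\wedge u_j$. All the words $u_i,\dots,u_j$ have $w$ as a prefix, and one of them is $w$ or a child of $w$. Hence $\min_{[i,j]}H_n$ equals $|w|$ or $|w|+1$. For $j=n$, both this minimum and $|u_i\wedge u_j|$ vanish. So for all $i,j\in\{0,\dots,n\}$,
\[
\bigl|d_W(u_i,u_j)-\sqrt{3n/2}\;d_{h_n}(i/n,j/n)\bigr|\le2 .
\]
Let $\omega_n=\max_{0\le k<n}|h_n((k+1)/n)-h_n(k/n)|$. If $|ns-i|\le1$, then $h_n$ is affine between $s$ and $i/n$, so $d_{h_n}(s,i/n)\le\omega_n$. Thus, whenever $|ns-i|\le1$ and $|ns'-j|\le1$,
\begin{equation}\label{eq:close}
\Bigl|\frac{\delta_n(i,j)}{c_n}-d_{h_n}(s,s')\Bigr|\le\varepsilon_n:=\frac{R_n+2}{c_n}+2\omega_n .
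\end{equation}
By Proposition \ref{pro:comp} and \eqref{eq:height}, $\varepsilon_n\to0$ in probability.

Taking convex combinations in \eqref{eq:close} shows that $\delta_n(ns,ns')/c_n$ is within $\varepsilon_n$ of $d_{h_n}(s,s')$ for all $s,s'$. Since $d_{h_n}\dd d_{2\se}$ by \eqref{eq:cont} and \eqref{eq:height}, Theorem \ref{th:par} follows.

Next, pair $x_{u_i}$ with the class of $s$ in $\mathcal T_{h_n}$ whenever $|ns-i|\le1$. Pair also $E_0,E_1,E_2$, which are neighbors of $x_{u_0}$, with the class of $0$. By \eqref{eq:close}, this is a correspondence between $(V(M_n),d/c_n)$ and $\mathcal T_{h_n}$ of distortion at most $\varepsilon_n+2/c_n$. Since $\mathcal T_{h_n}\dd\mathcal T_{2\se}$ by \eqref{eq:cont} and \eqref{eq:height}, Theorem \ref{th:GH} follows.
\end{proof}

\begin{note}
The maps in \cite{AM} have $2n$ faces rather than $2n+2$. This shift of the index does not affect the limits, because $c_{n+1}/c_n\to1$ and $d_{2\se}$ is uniformly continuous. The parametrization in Theorem \ref{th:par} depends on how the three subtriangles of $F_u$ are numbered, but the proof is the same for any fixed rule.
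\end{note}

\subsection{Local convergence}

Let $X_1,X_2,\dots$ be independent uniform letters, and call the words $X_1\cdots X_k$, $k\ge0$, the \emph{spine}. Build a tree $T_\infty$ by keeping the spine, and keeping every other child of a kept word independently with probability $1/3$. This is the set of internal nodes of the size-biased ternary Galton--Watson tree, and $m(T_\infty)$ is the infinite map of \cite[Section 4.1]{AM}.

\begin{theo}\label{th:loc}
The map $m(T_\infty)$ is almost surely locally finite, and $M_n\dd m(T_\infty)$ for the local topology.
\end{theo}

\begin{proof}
We start with the classical convergence of the trees. By Lagrange inversion, the number of $\ell$-tuples of possibly empty trees with $j$ nodes in total is $\frac{\ell}{3j+\ell}\binom{3j+\ell}{j}$. Let $t$ be a tree with $k$ nodes. A tree with $n$ nodes containing $t$ is obtained by grafting such a tuple on its leaves, with $\ell=2k+1$ and $j=n-k$. Hence
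\[
\Prob(t\subset T_n)=(2k+1)\,\frac{3n+1}{3n+1-k}\prod_{i=0}^{k-1}\frac{n-i}{3n+1-i}\ \longrightarrow\ \frac{2k+1}{3^k}.
\]
The limit is $\Prob(t\subset T_\infty)$. Indeed, the spine goes through exactly one of the $2k+1$ leaves of $t$, and a given leaf $v$ contributes $3^{-|v|}\cdot3^{-(k-|v|)}$. A finite set of words lies in a tree exactly when all their prefixes do. So, by inclusion-exclusion, the probability of any event that depends on the presence of finitely many words converges.

Fix $r\ge1$, and for a tree $t$ put $t[r]=\{u\in t: D(u)\le r\}$. The table in Lemma \ref{lem:drift} shows that $D$ is non-decreasing along branches, and $D(\varnothing)=1$. So $t[r]$ is a tree, and $B_r(m(t))=m(t[r])$.

The corners of $F_{u123}$ are $x_u$, $x_{u1}$ and $x_{u12}$, so $D(u123)\ge D(u)+1$. The factor $123$ almost surely occurs infinitely often in $X_1X_2\cdots$, so $D$ tends to infinity along the spine. The subtrees hanging from the spine are critical Galton--Watson trees, and thus finite. It follows that $T_\infty[r]$ is almost surely finite. As $r$ is arbitrary, $m(T_\infty)$ is locally finite.

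For a finite tree $t$, the event $\{T_n[r]=t\}$ depends only on which nodes and leaves of $t$ belong to $T_n$. Hence $\Prob(T_n[r]=t)\to\Prob(T_\infty[r]=t)$. These limits sum to $1$, so $T_n[r]$ converges to $T_\infty[r]$ in total variation. Therefore $B_r(M_n)$ converges in distribution to $B_r(m(T_\infty))$.
\end{proof}

\end{document}
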